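\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\rot}{\langle2\rangle}
\newcommand{\hyp}{\langle2\rangle_h}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Classification of unfolded static spherically symmetric embeddings of Minkowski space in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify $SO(3)\times T^1$-symmetric embeddings of static four-dimensional metrics in $R^{1,n-1}$ for every $n$, and derive a closed formula for the rank of the second fundamental form in each class. We then find all classes that contain a smooth, everywhere unfolded embedding of Minkowski space. Such embeddings exist precisely for $n=5,10,11,13$ and $n\ge14$. For $n=10$, exactly one of the eight previously known candidate classes contains one. For $n=14$ there are exactly four classes, and their embeddings are free, so that the Regge-Teitelboim equations near them are equivalent to the Einstein equations. All existence statements are proved by explicit real-analytic examples.
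\end{abstract}

\section{Introduction}
By the Janet-Cartan-Friedman theorem \cite{friedman}, an analytic four-dimensional spacetime is locally a surface $y^a(x^\mu)$ in a flat ten-dimensional space, with the induced metric $g_{\mu\nu}=\partial_\mu y^a\partial_\nu y^b\eta_{ab}$. Regge and Teitelboim \cite{regge} took $y^a$ as the dynamical variable of gravity. The resulting field equations are
\begin{equation}
(G^{\mu\nu}-\varkappa T^{\mu\nu})\,b^a_{\mu\nu}=0,\label{RT}
\end{equation}
where $b^a_{\mu\nu}=D_\mu\partial_\nu y^a$ is the second fundamental form. In $R^{1,n-1}$ it can be viewed as a $10\times(n-4)$ matrix, and the embedding is called \emph{unfolded} at a point if this matrix has the maximal rank $\min(10,n-4)$ there. Linearization of \eqref{RT} requires an unfolded embedding of Minkowski space as a background \cite{PZ}. For $n\ge14$ an unfolded embedding is \emph{free}, and \eqref{RT} then reduces to the Einstein equations \cite{BDB,PZ}.

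Unfolded flat backgrounds without spherical symmetry were constructed for $n=10$ and $n=14$ by Paston and Zaitseva \cite{PZ}. A spherically symmetric ten-dimensional family, unfolded in general position, was proposed in \cite{KIMP}. The closest work to ours is that of Kuptsov, Paston and Sheykin \cite{KPS}. Using the method of \cite{PS}, they listed 52 classes of $SO(3)\times T^1$-symmetric surfaces in $R^{1,9}$ and computed the ranks numerically. They singled out eight classes that might contain smooth unfolded embeddings of Minkowski space, and left their existence open. Sushkov and Paston \cite{SP} later treated the Friedmann symmetry; one of their solutions reappears below. Group representations have also been used to build free immersions of closed manifolds in the critical dimension, with no condition on the metric; see Trinh \cite{trinh} and the work of De Leo discussed there.

Here we settle the question left in \cite{KPS}, and we do so for every $n$. In ten dimensions only the class $\{1\}+5+3+1$ survives. The smallest dimension with a free static spherically symmetric flat background turns out to be 14, the least value possible even without symmetry.

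Section~\ref{method} enumerates the classes and derives the rank formula, which also corrects three entries of the table in \cite{KPS}. Section~\ref{flat} classifies the flat unfolded embeddings and ends with a comparison with the eight candidates.

\section{Method for describing symmetric embeddings}\label{method}
We consider metrics
\begin{equation}
ds^2=g_{00}(r)dt^2+g_{11}(r)dr^2+r^2d\Omega^2,\qquad g_{00}<0<g_{11}.\label{metric}
\end{equation}
An embedding is \emph{symmetric} if it intertwines rotations and time shifts with a continuous action of $SO(3)\times T^1$ by motions of $R^{1,n-1}$.

\subsection{Enumeration of the classes}
The block structure below is that of \cite{PS,KPS}. We derive it in a form valid for all $n$.

Being compact, $SO(3)$ fixes a point, which we take as the origin, and a timelike vector. Hence $R^{1,n-1}=\bigoplus_jE_j\otimes V^j$, where $V^j$ is the real representation of integer spin $j$, the space $E_0$ is Lorentzian and the other $E_j$ are Euclidean. Put
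\[
k_j=\dim E_j,\qquad N_i=\sum_{j\ge i}k_j,\qquad E=\bigoplus_jE_j,
\]
so that $n=N_0+2N_1+2N_2+\dots$. Each $V^j$ has exactly one line fixed by $SO(2)$, and therefore
\begin{equation}
y=\sum_jP_j(t,r)\otimes Y_j(\hat x),\qquad P=(P_j)\in E.
\end{equation}
Here $Y_j$ is the unit vector formed by the spherical harmonics of degree $j$. In particular $Y_1=\hat x$ and $Y_2=\sqrt{3/2}\,\lambda^A_{ik}\hat x^i\hat x^k$, where $\lambda^A$ is an orthonormal basis of symmetric traceless matrices.

By Schur's lemma, time shifts act through a skew operator $A$ that preserves each $E_j$, together with a vector $\gamma\in E_0$. Let $\Lambda$ act on $E_j$ as multiplication by $\ell_j=j(j+1)/2$. Then
\begin{equation}
P_t=AP+\gamma,\qquad ds^2=dP\cdot dP+(P\cdot\Lambda P)\,d\Omega^2.\label{profile}
\end{equation}
Subscripts $t,r$ denote derivatives, and a prime denotes $d/dr$.

A skew operator in Lorentzian signature is an orthogonal sum of plane rotations, zeros, and at most one boost or null rotation. Moving the origin changes $\gamma$ by an element of $\im A$. Since $P_t$ must be timelike, exactly one of four \emph{leading blocks} occurs in $E_0$:
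\begin{itemize}
\item $\{1\}$: a timelike translation. This is forced if there is neither a boost nor a null rotation.
\item $\hyp$: a boost, with $\gamma=0$.
\item $\hyp+\{1\}$: a boost and an orthogonal spacelike translation.
\item $\{3\}$: the flow $\partial_t(z_1,z_2,z_3)=(\gamma_0,z_1,z_2)$ with $\gamma_0\ne0$, in coordinates with the metric $dz_2^2-2dz_1dz_3$.
\end{itemize}
In the last case $\gamma_0=0$ would give $P_t^2\ge0$. A component $\gamma_0\zeta$ of $\gamma$ in $\ker A$ transverse to this block is absorbed by replacing the basis vector $\mathbf e_1$ with $\mathbf e_1+\zeta+\frac12\zeta^2\mathbf e_3$.

The rest of $E$ splits into \emph{static} blocks $m=2j+1$, with a real amplitude independent of $t$, and \emph{rotating} blocks $m\times\rot$, with a complex amplitude proportional to $e^{i\al t}$, $\al\ne0$. We abbreviate $1\times\rot$ to $\rot$. A \emph{class} is a leading block with any collection of such blocks, at least one of which has $m\ge3$. The frequencies and radial functions are not fixed by the class. The number of classes in dimension $n$ is thus the coefficient of $x^n$ in
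\begin{equation}
(x+x^2+2x^3)\left[\prod_{m\ \rm odd}\frac1{(1-x^m)(1-x^{2m})}-\frac1{(1-x)(1-x^2)}\right].
\end{equation}
For $n=10$ it equals $17+11+2\cdot8=44$. The other eight classes of \cite{KPS} contain the block $\langle3\rangle$, a null rotation with $\gamma=0$, and have $g_{00}\ge0$.

We shall often meet the four three-dimensional scalar parts on which $A\ne0$. The letter $S$ will stand for any one of them:
\begin{equation}
S=\hyp+1,\qquad \hyp+\{1\},\qquad \{1\}+\rot,\qquad \{3\}.
\end{equation}

\subsection{Reduction of the second fundamental form}
The number $\rank b+4$ is the dimension of the span of all first and second derivatives of $y$, in any coordinates. We split this span under the stabilizer of the point.

Let $r>0$ and use normal coordinates on the sphere at its pole. The complex derivatives $\partial_\pm=\partial_1\pm i\partial_2$ act on $Y_j$ as raising and lowering operators. The vector $\partial_\pm^kY_j$ has $SO(2)$ weight $\pm k$ and is nonzero exactly for $k\le j$, while $\partial_+\partial_-Y_j=-2\ell_jY_j$. Vectors of different weights are independent. Writing $P^{(i)}$ for the part of $P$ with spins $j\ge i$, we obtain
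\begin{equation}
\rank b+4=d_0+2d_1+2d_2,\label{rank}
\end{equation}
where
\begin{gather*}
d_0=\dim\spn(P_t,P_r,P_{tt},P_{tr},P_{rr},\Lambda P),\\
d_1=\dim\spn(P^{(1)},P_t^{(1)},P_r^{(1)}),\qquad d_2=\dim\spn(P^{(2)}).
\end{gather*}
Clearly $d_i\le N_i$.

Now suppose that $y$ is a smooth immersion at the centre $r=0$, in Cartesian coordinates $x^i$. The stabilizer there is $SO(3)$. The vectors $y_t$, $y_{tt}$, $\partial_i\partial_iy$ are scalars, $\partial_iy$ and $\partial_t\partial_iy$ have spin 1, and the traceless Hessian has spin 2. With $p=\partial_rP_1$ and $q=\partial_r^2P_2$ taken at $r=0$, this gives
\begin{equation}
\rank b+4=\dim\spn(P_t,P_{tt},\partial_r^2P_0)+3\dim\spn(p,Ap)+5\dim\spn(q).\label{centre}
\end{equation}
The immersion property requires $p\ne0$, so $k_1\ge1$. Also $P^{(1)}=0$ at the centre.

\subsection{Rank in an arbitrary class}
Let $\tau=\dim(\im A+R\gamma)$. This is the dimension of the leading block plus twice the number of rotating blocks. Put $\sigma=1$ if the class has a static block with $m\ge3$, and $\sigma'=1$ if it has a rotating block with $m\ge3$; otherwise these numbers are zero. We claim that the maximal rank in the class, attained for generic frequencies and generic $P,P_r,P_{rr}$, is
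\begin{equation}
\rank b=\min(N_0,\tau+\sigma+2,6)+2\min(N_1,2+\sigma')+2\min(N_2,1)-4.\label{formula}
\end{equation}

At one point the vectors $P$, $v=P_r$ and $P_{rr}$ can be chosen freely, subject to the open conditions $P_t^2<0$ and $v\cdot\Lambda P\ne0$. Indeed, a shift $t\to t+\psi(r)$ and a change of radius then bring the metric to the form \eqref{metric}. The values of $d_1$ and $d_2$ in \eqref{formula} follow at once, because $P^{(1)}_t=AP^{(1)}$ is orthogonal to $P^{(1)}$.

For $d_0$, put
\[
U=\spn(P_t,AP_t,\Lambda P),\qquad Z=U+\im A.
\]
Then $d_0=\dim(U+\spn(v,Av,P_{rr}))$. Moreover $\dim Z\le\tau+\sigma$, with equality for generic $P$. This proves the upper bound. For generic $P$ the bound is evidently attained if $Z=U$ or if $U$ has codimension at most two.

In the remaining case, $v$ and $Av$ are independent modulo $U$ for generic $v$. Otherwise every vector of $E/U$ would satisfy $Av\equiv\epsilon v$, and linearity would make $\epsilon$ a constant. It is nonzero since $Z\neq U$. A nonzero real eigenvalue of $A$ is simple, so $\im(A-\epsilon)\subset U$ would have codimension at most one, a contradiction. Hence $d_0=\dim U+3$.

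The timelike vector $P_t$ is orthogonal to $AP_t$ and to $\Lambda P\ne0$. So $\dim U=3$ for generic $P$, unless $AP_t$ is identically proportional to $\Lambda P$, in which case $\dim U=2$. This exception requires $A=0$ on $E_0$ and a common value of $\al^2/\ell_j$ for all nonscalar blocks, counting $\al=0$ for static ones. For generic frequencies this means that $A=0$, or that the only nonscalar block is a single rotating one. In both cases $\tau+\sigma\le3$, so $d_0=5$ attains the bound. This proves \eqref{formula}.

For $n=10$, formula \eqref{formula} reproduces the numerical ranks of \cite{KPS} in all 44 classes, 19 of which have rank 6. The upper bound also applies to the block $\langle3\rangle$, which contributes only 2 to $\tau$. The classes $\langle3\rangle+3+1+1+1+1$, $\langle3\rangle+3+3+1$ and $\langle3\rangle+5+1+1$ therefore have ranks at most $3,5,5$, instead of the tabulated $4,6,6$.

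\section{Classification and construction of flat unfolded embeddings}\label{flat}
By \eqref{profile}, the induced metric is the Minkowski metric when
\begin{equation}
P_t^2=-1,\qquad P_t\cdot P_r=0,\qquad P_r^2=1,\qquad P\cdot\Lambda P=r^2.\label{flatness}
\end{equation}
By a \emph{smooth} flat embedding we mean a symmetric $C^\infty$ isometric immersion of the whole Minkowski space, including $r=0$. We shall prove the following two statements.

\medskip\noindent\textbf{I.} \emph{For $5\le n\le14$, a smooth flat embedding that is unfolded at even one point belongs to one of the twelve classes of Table~\ref{main}. Each of these classes contains an injective real-analytic flat embedding that is unfolded at every point, with one exception. For $n=12$ there is such an embedding unfolded at all $r>0$, and none is unfolded at $r=0$.}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|c|}\hline
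$n$&Embedding class&Number of classes&Rank\\\hline
5&$\hyp+3$&1&1\\
6--9&none&0&\\
10&$\{1\}+5+3+1$&1&6\\
11&$S+5+3$&4&7\\
12&$\hyp+\rot+5+3$&1&8 for $r>0$\\
13&$\hyp+3\times\rot+5$&1&9\\
14&$S+3\times\rot+5$&4&10\\\hline
\end{tabular}
\caption{All classes with smooth unfolded flat embeddings for $n\le14$.}\label{main}
\end{table}

\noindent\textbf{II.} \emph{For $n\ge14$, a class contains a smooth flat embedding that is free at every point if and only if:
\begin{enumerate}
\item[(i)] its scalar part has dimension at least three and is not $\{1\}+1+\dots+1$;
\item[(ii)] it contains $3\times\rot$;
\item[(iii)] it contains $5$ or $5\times\rot$;
\item[(iv)] when its leading block is $\{1\}$ or $\{3\}$, it contains a static block with $m\ge5$.
\end{enumerate}
The embedding can then be taken injective and real-analytic.}

\medskip
Sections~\ref{spin1}--\ref{high} prove necessity, and Sections~\ref{constr}--\ref{free} give the examples.

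\subsection{Classes with spins 0 and 1 only}\label{spin1}
Here $P_1=r\nu$ with a unit vector $\nu$, and \eqref{flatness} gives
\[
dP_0^2=-dt^2-r^2d\nu^2.
\]
Thus $\partial_tP_0$ and $\partial_rP_0$ span a negative semidefinite subspace containing a timelike vector. In Lorentzian signature it must be a line. The right side therefore has a kernel, which can only be spanned by $\partial_r$. It follows that $\partial_r\nu=0$ and $\partial_rP_0=0$. Then $(\partial_tP_0)^2=-1-r^2(\partial_t\nu)^2$ is independent of $r$, so $\nu$ is constant.

The surface is the cylinder $(P_0(t),x^i)$, and $\rank b\le1$. It is unfolded only for $n=5$, in the class $\hyp+3$, where $(\sinh t,\cosh t,x^i)$ is an example.

\subsection{Classes $\{1\}+5+3$ and $\hyp+5+3$}\label{irr}
The first two equations \eqref{flatness} force $\partial_rP_0=0$. The amplitudes $a,e$ of spins 1 and 2 then obey $a^2+3e^2=r^2$ and $a'^2+e'^2=1$. Setting $a=r\cos\chi$, $\sqrt3\,e=r\sin\chi$ and solving the quadratic equation for $\chi'$, we get
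\begin{equation}
r\chi'=\sin\chi\,\frac{2\cos\chi\pm\sqrt6}{1+2\sin^2\chi}.\label{ode}
\end{equation}
The exponent $3+\sqrt6$ found next, and the solution \eqref{SPsol} below, appeared for the Friedmann metric in \cite{SP}. What we need is that no solution can avoid an irrational exponent.

Unfolding at some point with $r>0$ requires $e\ne0$ there. Since $|r(\sin\chi)'|\le5|\sin\chi|$, Gronwall's inequality shows that $\sin\chi$ has no zeros for $r>0$. The sign in \eqref{ode} is therefore constant.

If $y$ is smooth, its restriction to an axis shows that $e$ is a smooth even function with $e(0)=0$. Hence $\sin\chi\to0$ as $r\to0$, and \eqref{ode} gives $re'/e\to3\pm\sqrt6$. Consequently $\ln|e|/\ln r\to3\pm\sqrt6$. For a $C^6$ function, Taylor's formula shows that this ratio either tends to an integer or has lower limit at least 6. So these two classes contain no flat unfolded embedding even of class $C^6$.

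\subsection{Other classes with $n\le14$}\label{low}
Let a smooth flat embedding have rank $n-4$ at some point. By continuity we may take $r>0$ there. Formula \eqref{rank} then requires $d_i=N_i$ for $i=0,1,2$ and $N_3=0$, so
\[
k_2\le1,\qquad k_1+k_2\le3,\qquad k_0+k_1+k_2\le6.
\]
We know that $k_1\ge1$, and by Section~\ref{spin1} we may take $k_2=1$.

We also need the following fact:
\begin{equation}
d_0=6\quad\Longrightarrow\quad\rank A\ge4.\label{rk4}
\end{equation}
Indeed, $P_{tt}=AP_t$ and $P_{tr}=AP_r$ are independent, and both are orthogonal to $P_t$ because $P_t^2$ is constant. If they spanned $\im A$, skew symmetry would give $AP_t=0$, which is false. As $\rank A$ is even, \eqref{rk4} follows.

Let $k_1=1$. Then $n=8+k_0$ with $k_0\le4$, and the nonscalar blocks are static.
\begin{itemize}
\item For $k_0\le2$, Section~\ref{irr} leaves only $\{1\}+5+3+1$.
\item For $k_0=3$, the equality $d_0=5$ requires $A\ne0$, which gives $S+5+3$.
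\item For $k_0=4$, \eqref{rk4} leaves only $\hyp+\rot+5+3$. By \eqref{centre}, its rank at $r=0$ is at most 7.
\end{itemize}

Let $k_1=2$. Then $n=11+k_0$ with $k_0\le3$, and $d_1=3$ requires the block $3\times\rot$. If $A$ vanished on $E_0$, the equation $\gamma^2+\al^2P_1^2=-1$ would make $|P_1|$ constant. It would then be zero, contrary to $p\ne0$. So the scalar part is $\hyp$ or $S$. This proves the necessity part of I.

\subsection{Classes with $n\ge14$}\label{high}
Rank 10 at the centre requires the three dimensions in \eqref{centre} to be 3, 2 and 1. This gives (i), (ii) and (iii).

Suppose that (iv) fails. Let $R(r)$ be the length of the static spin-1 part of $P$. Then $B=r^2-R^2$ is the contribution of the rotating blocks to $P\cdot\Lambda P$. All spin-2 blocks are rotating and $q\ne0$, so $B\not\equiv0$.

Put $\rho=z_2-z_1^2/(2\gamma_0)$ for the leading block $\{3\}$, and $\rho=1$ for $\{1\}$. In the first case the leading block contributes $-2\gamma_0\rho$ to $P_t^2$. In both cases $P_t^2=-1$ implies $B\le C|\rho|$ with a constant $C$.

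The static spin-1 coordinates, and $\rho$ in the first case, are functions on $E$ invariant under time shifts. Their gradients are orthonormal and lie in the Euclidean space $P_t^\perp$, where $P_r$ is a unit vector. Hence $R'^2+\rho'^2\le1$, and $1-R'\ge\rho'^2/2$ almost everywhere. Thus $r-R$ is nondecreasing, vanishes at $r=0$, and
\[
C|\rho|\ \ge\ B\ \ge\ r(r-R)\ \ge\ \frac r2\int_0^r\rho'^2dr\ \ge\ \frac12\big(\rho(r)-\rho(0)\big)^2.
\]
It follows that $\rho$ and $B$ are bounded, so $r-R\le B/r\to0$ at infinity. By monotonicity $R\equiv r$ and $B\equiv0$, a contradiction.

\subsection{A construction for the scalar parts $S$}\label{constr}
Take blocks $f_I(r)e^{i\al_IX}$ with real amplitudes $f_I$, spins $j_I$ and $\ell_I=\ell_{j_I}$. For static blocks $\al_I=0$. Put $Q=\sum\al_I^2f_I^2$ and add one of the scalar parts below, where $\rho$ and $h$ depend only on $r$:
\begin{center}\small
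\begin{tabular}{|l|l|l|l|c|}\hline
$S$&Components&Variables&Definition of $\rho$&$\om$\\\hline
$\hyp+1$&$\rho\sinh2X,\ \rho\cosh2X,\ h$&$X=t$&$4\rho^2=1+Q$&$4\rho$\\
$\hyp+\{1\}$&$\rho\sinh2X,\ \rho\cosh2X,\ T$&$X=\sqrt2t+h,\ T=t+\sqrt2h$&$4\rho^2=1+Q$&$4\rho$\\
$\{1\}+\rot$&$T,\ \rho\cos X,\ \rho\sin X$&$X=t+\sqrt2h,\ T=\sqrt2t+h$&$\rho^2=1-Q$&$-\rho$\\
$\{3\}$&$X,\ \frac{X^2}2+\rho,\ \frac{X^3}6+\rho X+h$&$X=t-h$&$2\rho=1+Q$&$1$\\\hline
\end{tabular}
\end{center}
In every row $\om\rho'=Q'/2$, and substitution gives
\[
dP^2=-dt^2+\Big(\rho'^2+h'^2+\sum f_I'^2\Big)dr^2.
\]
The flatness conditions are therefore
\begin{equation}
\sum\ell_If_I^2=r^2,\qquad h'^2=1-\rho'^2-\sum f_I'^2.\label{h}
\end{equation}

In the global examples below, $f_I/r^{j_I}$ and $\rho$ are analytic functions of $r^2$. The expression for $h'^2$ is $r^2$ times a positive analytic function of $r^2$. Hence $h$ can be taken analytic in $r^2$ with $h''(0)>0$. Since $r^jY_j$ is a polynomial, $y$ is then analytic on all of Minkowski space. It is also injective with a continuous inverse. Indeed, $P\cdot\Lambda P$ determines $r$, the first component then determines $t$, and the spin-1 block determines $\hat x$.

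To find $d_0$, use the coordinates $(X,r)$ and set $X=0$. Call the imaginary parts of the blocks, together with the component $\rho\sinh2X$, $\rho\sin X$ or $z_1$, the \emph{phase} components. Only $P_X$ and $P_{Xr}$ have nonzero phase components. Up to a constant factor in the first entry, these are
\begin{equation}
(\om,\ \al_If_I)\qquad\text{and}\qquad(\om',\ \al_If_I').\label{phase}
\end{equation}
After a constant rescaling of the component containing $h$, the other four vectors are
\[
P_r=(\rho',h',f_I'),\quad P_{rr}=(\rho'',h'',f_I''),\quad P_{XX}=(\om,0,-\al_I^2f_I),\quad\Lambda P=(0,0,\ell_If_I).
\]
In the Euclidean product of these rows, $P_r$ is a unit vector orthogonal to $P_{rr}$, $P_{XX}$ and $\Lambda P-rP_r$. So the four rows are independent if, for some two amplitudes $a$ and $e$,
\begin{equation}
D=\det\begin{pmatrix}\rho''&a''&e''\\ \om&-\al_a^2a&-\al_e^2e\\-r\rho'&\ell_aa-ra'&\ell_ee-re'\end{pmatrix}\ne0.\label{D}
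\end{equation}
In that case $d_0\ge5$, and $d_0=6$ if the vectors \eqref{phase} are independent. For $\al_e=0$,
\begin{equation}
D=\om D_0-\al_a^2a\big[r\rho'e''+\rho''(\ell_ee-re')\big],\qquad D_0=e''(\ell_aa-ra')-a''(\ell_ee-re').\label{Dstatic}
\end{equation}
At the centre, $P_X$, $P_{XX}$ and $\partial_r^2P_0$ are independent because $h''(0)\ne0$.

We now choose the amplitudes. Put
\[
s=\frac r{\sqrt{1+r^2}},\qquad c=\frac1{\sqrt{1+r^2}},\qquad u=c^2=1-s^2,
\]
so that $s'=c^3$ and $c'=-sc^2$. For $j\ge2$, take amplitudes of spins $1$, $j$ and $2$ respectively:
\begin{equation}
a=s,\qquad e=\frac{rs^{j-1}}{\sqrt{\ell_j}},\qquad w=\sqrt{\frac{s^4+s^6+\dots+s^{2j-2}}3}.\label{ampl}
\end{equation}
The amplitude $w$ is absent for $j=2$. Summing the geometric series gives $a^2+3w^2+\ell_je^2=r^2$. Differentiation gives $a''=-3sc^4$, $a-ra'=s^3$ and
\begin{gather*}
\sqrt{\ell_j}\,e'=s^{j-1}\big(1+(j-1)u\big),\qquad\sqrt{\ell_j}\,e''=(j-1)s^{j-2}c^3\big((j+1)u-1\big),\\
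\sqrt{\ell_j}\,(\ell_je-re')=(j-1)\frac{s^j}c\Big(\frac{j+2}2-u\Big).
\end{gather*}
Therefore
\begin{equation}
D_0=\frac{(j-1)s^{j+1}c^3}{\sqrt{\ell_j}}\Big[(j-2)u+\frac{3j+4}2\Big]>0,\qquad(e/a)'>0\qquad(r>0).\label{D0}
\end{equation}

It remains to estimate $H=1-a'^2-e'^2-w'^2$. For $j=2$ we have exactly
\begin{equation}
H=\tfrac13s^2(2+u+2u^2).\label{H2}
\end{equation}
For $j\ge3$, the Cauchy inequality gives
\[
3w'^2\le u^3\sum_{k\ge2}k^2s^{2k-2}=s^2(2+u+u^2).
\]
Next, $s^{2j-4}(1+(j-1)u)\le(1-u)^{j-2}(1+u)^{j-1}\le1+u$ and $(1+(j-1)u)/\ell_j\le(1+2u)/6$. Hence $e'^2\le s^2(1+u)(1+2u)/6$. Together with $1-a'^2=s^2(1+u+u^2)$, these bounds give
\begin{equation}
H\ge\tfrac16s^2(1+u+2u^2).\label{Hj}
\end{equation}

\subsection{Class $\{1\}+5+3+1$ and the classes with $n=11,12$}\label{ten}
Take $j=2$ with both blocks static, and the scalar part $(t,h)$ with $h'^2=H$. Explicitly,
\begin{equation}
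y=\left(t,\quad\frac{\lambda^A_{ik}x^ix^k}{\sqrt{2(1+r^2)}},\quad\frac{x^i}{\sqrt{1+r^2}},\quad\int_0^r\sqrt{\frac{5+5v^2+2v^4}{3(1+v^2)^3}}\;v\,dv\right).\label{y10}
\end{equation}
This is an analytic member of the family of \cite{KIMP}. For $r>0$, the vectors $P_t$, $P_r$, $P_{rr}$, $\Lambda P-rP_r$ are independent, because $D_0=5s^3c^3/\sqrt3\ne0$. Also $d_1=2$ and $d_2=1$ by \eqref{D0}. At the centre, \eqref{centre} gives $2+3+5$. The rank is therefore 6 at every point.

For $n=11$, use the same amplitudes with any $S$. Now $Q=0$ and $D=\om D_0\neq0$. Formula \eqref{rank} gives $5+4+2$ and \eqref{centre} gives $3+3+5$, so the rank is 7 everywhere.

For $n=12$, start from the embedding just built with $S=\hyp+\{1\}$ and replace $T$ by $(\cos T,\sin T)$. This is the isometric bending used in \cite{PZ}. Let $\nu_1,\nu_2$ be the second derivatives of the scalar part with respect to $X$ and $T$. Then
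\[
P_{tt}=2\nu_1+\nu_2,\qquad P_{tr}=\sqrt2\,h'(\nu_1+\nu_2),
\]
and these are independent for $r>0$. Modulo $\nu_1,\nu_2$, the other four vectors are those of \eqref{y10}. Hence $d_0=6$, and the rank is 8 for $r>0$.

\subsection{Class $\hyp+3\times\rot+5$}
Keep $a,e$ with $j=2$. Put $\beta^2=3/5$, $F=\sqrt{1+a^2}$, $\rho=F/\beta$, and
\[
P=\big(\rho\sinh\beta X,\ \rho\cosh\beta X,\ ae^{i(X+\phi(r))},\ e\big),\qquad X=t+\int_0^ra^2\phi'dr.
\]
Then $dP^2=-dt^2+(\rho'^2+a'^2+e'^2+a^2F^2\phi'^2)dr^2$. We have $F^2=2-u$ and $\rho'^2=5s^2u^3/(3F^2)$, so by \eqref{H2} flatness is equivalent to
\[
3F^4\phi'^2=(2+u+2u^2)(2-u)-5u^3=s^2(4+4u+7u^2).
\]
Thus $\phi'=s\sqrt{(4+4u+7u^2)/3}\,/(2-u)$ is a solution. It is odd and analytic, so $y$ is analytic. Injectivity follows as before.

At $X=0$, with the complex block rotated by $-\phi$, the rows $P_X$, $P_{XX}$, $P_r$, $P_{Xr}$, $\Lambda P$ have the determinant
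\[
\begin{vmatrix}F&0&0&a&0\\0&\beta F&-a&0&0\\0&\rho'&a'&a\phi'&e'\\F'&0&-a\phi'&a'&0\\0&0&a&0&3e\end{vmatrix}
=\beta\big[3e(\rho'^2+a'^2+a^2F^2\phi'^2)-aa'e'\big].
\]
By flatness and $aa'+3ee'=r$, it equals
\[
\beta(3e-re')=\frac{\beta s^2(2-u)}{\sqrt3\,c},
\]
which is positive for $r>0$. So $d_0=5$. Also $d_1=3$, since $a(ae'-ea')\ne0$, and $d_2=1$. At the centre \eqref{centre} gives $2+6+5$. The rank is 9 everywhere.

\subsection{Free embeddings}\label{free}
In the three cases below, $a$ rotates and a spin-2 amplitude behaves as $r^2$ at the origin. Hence \eqref{centre} gives $3+6+5$. For $r>0$ we have $d_2=1$, and $d_1=3$ by \eqref{D0}. It remains to check that $h'^2/s^2>0$, that $D\ne0$, and that the vectors \eqref{phase} are independent.

In the first two cases $e$ is static, while $a$ and $w$ rotate with a common frequency $\al$. Then $Q=\al^2(a^2+w^2)$ is an even polynomial in $s$. Regard $\rho$ as a function of $s\in[0,1]$ and put $\kappa=\rho_s/s$. We have $\rho'=\kappa sc^3$ and $\rho''=c^4(u\rho_{ss}-3\kappa s^2)$, so \eqref{Dstatic} becomes
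\begin{gather}
D=\frac{(j-1)\,\om s^{j+1}c^3}{\sqrt{\ell_j}}\Big[(j-2)u+\frac{3j+4}2-\frac{\al^2}\om\Theta\Big],\label{Dfree}\\
\Theta=\kappa u\big((j+1)u-1\big)+(u\rho_{ss}-3\kappa s^2)\Big(\frac{j+2}2-u\Big).\nonumber
\end{gather}

\paragraph{Classes $S+3\times\rot+5$.}
Take $j=2$ and $\al=1/2$. Then $\kappa=\al^2/\om$, and $|\kappa|,|\rho_{ss}|\le1/2$ for each of the four $S$. By \eqref{H2}, $h'^2\ge(\frac23-\frac14)s^2$. Here $\Theta=\kappa(8u-6)+u(2-u)\rho_{ss}$, so $|\Theta|\le7/2$ and the bracket in \eqref{Dfree} is at least $5-7/4$. Finally, $a/\om$ is proportional to $s/\sqrt{1\pm s^2/4}$ or to $s$. Its derivative never vanishes, so the vectors \eqref{phase} are independent. These fourteen-dimensional embeddings are free everywhere, which completes the proof of I.

The simplest of them is
\begin{equation}
y=\left(\rho\sinh2t,\ \rho\cosh2t,\ h,\ \frac{x^i\cos(t/2)}{\sqrt{1+r^2}},\ \frac{x^i\sin(t/2)}{\sqrt{1+r^2}},\ \frac{\lambda^A_{ik}x^ix^k}{\sqrt{2(1+r^2)}}\right),\label{y14}
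\end{equation}
with $\rho=\frac14\sqrt{4+s^2}$ and $h'=\sqrt{H-\rho'^2}$.

\paragraph{Classes $S+3\times\rot+5\times\rot+m$, $m=2j+1\ge7$.}
As $\al\to0$, the functions $\kappa$ and $\rho_{ss}$ are $O(\al^2)$ uniformly on $0\le s\le1$, and $\om$ tends to a nonzero constant in $C^1[0,1]$. So for small $\al\ne0$ the bracket in \eqref{Dfree} is positive and $(a/\om)'\ne0$. The inequality $h'^2/s^2>0$ follows from \eqref{Hj}.

\paragraph{Classes $S+3\times\rot+5\times\rot$ with $S=\hyp+1$ or $\hyp+\{1\}$.}
Take $j=2$, $\al_a=1$ and $\al_e=\sqrt3$. Then $Q=r^2$, $\rho=1/(2c)$, $\om=2/c$ and $h'^2=H-s^2/4\ge5s^2/12$. The vectors \eqref{phase} are independent because $(e/a)'>0$. Extracting common factors in \eqref{D}, we find
\[
D=\frac{s^3c^2}{\sqrt3}\begin{vmatrix}1/2&-3&3u-1\\2&-1&3u-3\\-1/2&1&2-u\end{vmatrix}=\frac{s^3c^2(13+4u)}{2\sqrt3}>0.
\]

\medskip
Each of these results also holds with $\hyp+\rot$ in place of $\hyp+\{1\}$, after replacing $T$ by $(\cos T,\sin T)$. This bending cannot lower the rank, since it adds to $b$ only a component along a new orthogonal direction.

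Now take any class obeying (i)--(iv). By (i), its scalar part contains some $S$ or $\hyp+\rot$, including the leading block. If the class contains the static block 5, the first case applies. Otherwise it contains $5\times\rot$. Then the second case applies if there is a static block with $m\ge7$. If there is none, (iv) says that the leading block contains a boost, and the third case applies. Setting all unused amplitudes to zero completes the proof of II.

\subsection{The eight candidates in signature $(1,9)$}
One might demand smoothness only for $r>0$. For $n=10$ this weaker problem can also be solved completely.

Section~\ref{spin1} and the implication \eqref{rk4} are local. A flat unfolded embedding must therefore have $k_2=1$, and either $(k_0,k_1)=(2,1)$, or $(k_0,k_1)=(5,0)$ with $\rank A=4$. This leaves six classes: $\{1\}+5+3+1$, $\hyp+5+3$ and the four classes $S+\rot+5$. All six are realized on the whole region $r>0$.

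For $\hyp+5+3$, take the solution of \eqref{ode} with the upper sign \cite{SP},
\begin{equation}
r=\frac{\big(\tan(\chi/2)\big)^{\sqrt{3/2}}}{\sin\chi},\qquad0<\chi<\pi.\label{SPsol}
\end{equation}
Here $\chi'>0$ and $3a'e-ae'=-\sqrt2\,r\sin\chi\ne0$, so $(d_0,d_1,d_2)=(4,2,1)$.

For $S+\rot+5$, apply Section~\ref{constr} to the static spin-2 amplitude $e=r/\sqrt3$ and the scalar amplitude $a=s(r/2)$ with $\al=1/2$. As before $|\kappa|,|\rho_{ss}|\le1/2$ and $(a/\om)'\ne0$, and now $h'^2\ge\frac23-\frac5{16}$. With $s,c,u$ evaluated at $r/2$, formula \eqref{Dstatic} gives
\[
D=\tfrac12\om esc^4(3-\kappa u\rho_{ss}+3\kappa^2s^2)\ne0.
\]
So $(d_0,d_1,d_2)=(6,1,1)$. These surfaces have a conical singularity at the centre and identify $x^i$ with $-x^i$. Table~\ref{eight} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|l|}\hline
Embedding class&Flat and unfolded for $r>0$&Extension to $r=0$\\\hline
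$\{1\}+5+3+1$&yes&analytic and unfolded\\
$\hyp+5+3$&yes&never $C^6$\\
$S+\rot+5$ (four classes)&yes&never an immersion\\
$\hyp+\{1\}+5+1+1$&no, even locally&\\
$\hyp+3\times\rot+\rot$&no, even locally&\\\hline
\end{tabular}
\caption{The eight classes marked as candidates in \cite{KPS}.}\label{eight}
\end{table}

\section{Conclusion}
Decomposing the derivatives of the embedding function under the stabilizer of a point gives the rank formula \eqref{formula} for all static spherically symmetric classes in every dimension. For the Minkowski metric, the same decomposition leads to a complete list of the classes with a smooth, everywhere unfolded embedding.

In ten dimensions the class $\{1\}+5+3+1$ is the only one. It was previously distinguished among embeddings linear in time \cite{KPS}; smoothness at the centre singles it out among all symmetric embeddings. Formula \eqref{y10} is a global analytic background in this class on which $b^a_{\mu\nu}$ never degenerates. In fourteen dimensions, \eqref{y14} is a static spherically symmetric background that is free at every point.

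We have treated only Lorentzian ambient spaces. The rank formula holds for curved metrics too, but the global existence of an unfolded symmetric embedding of a prescribed curved metric remains a separate problem.

\end{document}
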